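\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rc}{\operatorname{Rc}}
\newcommand{\Rm}{\operatorname{Rm}}

\begin{document}

\title[]{A fixed point proof of the no expanding breather theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Cheng and Zhang: a complete noncompact expanding breather with bounded curvature, which is weakly $\operatorname{PIC}$-$2$ or K\"ahler with nonnegative bisectional curvature, is an expanding gradient Ricci soliton. The inverse of the breather diffeomorphism is a contraction. At its fixed point Hamilton's Harnack inequality is an equality, and the strong maximum principle then yields the soliton equation.
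\end{abstract}

\maketitle

\section{Introduction}

Among the first consequences that Perelman \cite{P} drew from his monotonicity formulas is that a Ricci flow on a closed manifold can return to an earlier shape only if it is a gradient soliton. This note concerns the expanding case on noncompact manifolds. We begin with the two notions involved. All manifolds are connected and all flows are smooth.

\begin{defn}
A complete Ricci flow $(M,g(t))$ is an \emph{expanding breather} if
\[
g(t_1)=\alpha\,\phi^*g(t_2)
\]
for some times $t_1<t_2$, some $\alpha\in(0,1)$, and some diffeomorphism $\phi$ of $M$.
\end{defn}

\begin{defn}
A complete Riemannian manifold $(M,g)$ is an \emph{expanding gradient Ricci soliton} if, for some smooth function $f$ and some $t_0>0$,
\begin{equation}\label{soliton}
\nabla^2f=\Rc+\frac{g}{2t_0}.
\end{equation}
Its \emph{canonical form} is, up to a translation of time, the Ricci flow $\frac{t}{t_0}\Phi_t^*g$, $t>0$, where $\Phi_{t_0}=\operatorname{id}$ and $\partial_t\Phi_t=-\frac{t_0}{t}\nabla f\circ\Phi_t$.
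\end{defn}

For noncompact manifolds, Q.~S.~Zhang \cite{QZ} obtained a no breather theorem by a variational method. Lu--Zheng \cite{LZ} introduced the device of splicing rescaled copies of a shrinking breather into a longer flow, which led to the noncompact theorems of Y.~Zhang \cite{YZ} and Cheng--Zhang \cite{CZ1}. In the expanding case some hypothesis is needed: there are nongradient expanding solitons (see Lott \cite{L}), and Topping \cite{T} found expanding breathers that are not solitons at all; see also \cite{LC} for the K\"ahler--Ricci flow. Under a sign condition on the curvature, Cheng--Zhang proved the following result, of which we give a new proof.

\begin{thm}[Theorem 1.3 in \cite{CZ2}]\label{main}
Suppose that $(M,g(t))$ is a complete noncompact expanding breather, that every time-slice has bounded curvature, and that one of the following holds.
\begin{enumerate}[(1)]
\item Every $g(t)$ is weakly $\operatorname{PIC}$-$2$, that is, $(M,g(t))\times\mathbb{R}^2$ has nonnegative isotropic curvature.
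\item Every $g(t)$ is K\"ahler and has nonnegative bisectional curvature.
\end{enumerate}
Then the flow is the canonical form of an expanding gradient Ricci soliton.
\end{thm}

\begin{rem}
As in \cite{CZ2}, the main outside ingredient is the Harnack estimate of Hamilton, Brendle, and Cao. We use its matrix form, so we do not recover the variant in \cite[Remark 1.4]{CZ2}, where only $\Rc\ge0$ and the trace inequality are postulated.
\end{rem}

Let us describe the method. The proof in \cite{CZ2} estimates the forward reduced distance of \cite{FIN} on an immortal flow, passes to a blow-down limit, and uses a monotone integral to show that the limit function is a smooth soliton potential. We need none of these steps. Since $\Rc\geq0$, the metric is nonincreasing in time, and so \emph{$\phi^{-1}$ is a contraction}. Let $p$ be its fixed point, and choose the origin of time so that $t_1=\alpha t_2$. The function $tR(p,t)$ has the same value at $t_1$ and $t_2$, and it is monotone by the Harnack inequality. Hence that inequality is an equality at $p$. One pointwise identity and the strong maximum principle then give \eqref{soliton}.

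The passage from equality in the Harnack inequality to a soliton is due to Hamilton \cite{H3}, and in the expanding case to Cao \cite{C2} and Chen--Zhu \cite{ChZ1}. Those results assume positive Ricci curvature; we do not quote them, and carry out the argument in full. The closest precedent for breathers is Cheng--Zhang's treatment of convex expanding breathers of the mean curvature flow \cite[Section 4]{CZ3}, which finds a point of Harnack equality on a blow-down limit and splits off a Euclidean factor. What we add is the contraction, which produces such a point on the breather itself and also shows that $M$ is simply connected. It is modeled on the classical proof that a nonisometric homothety of a complete manifold has a fixed point \cite[Chapter VI]{KN}.

Section 2 collects the background on the Harnack inequality and the maximum principle. Section 3 contains the pointwise identity, and Section 4 the proof of Theorem \ref{main}.

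\section{Preliminaries}

We compute in orthonormal frames, with $R_{ij}=R_{ikjk}$. Let $D_t$ be Uhlenbeck's time derivative, given on $1$-forms by $D_t\omega_i=\partial_t\omega_i+R_{ij}\omega_j$, so that $D_tg=0$. Put $\Box=D_t-\Delta$. Along any Ricci flow,
\begin{equation}\label{basic}
\Box R=2|\Rc|^2,\qquad \Box R_{ij}=2R_{ikjl}R_{kl}.
\end{equation}
Throughout, (1) and (2) refer to the conditions in Theorem \ref{main}. Either one implies
\begin{equation}\label{signs}
\Rc\geq 0,\qquad |\Rm|\leq c_nR,\qquad \Box\Rc\geq0.
\end{equation}
For the last inequality, diagonalize $\Rc$ in \eqref{basic}. Under (1) the sectional curvatures are nonnegative. Under (2) the eigenvectors come in pairs $e,Je$, and $\Rm(w,e,w,e)+\Rm(w,Je,w,Je)$ is a bisectional curvature.

For a tangent vector $v$, Hamilton's Harnack matrix and trace Harnack quantity are
\begin{align*}
Q(v)_{ij}&=D_tR_{ij}-\tfrac12\nabla_i\nabla_jR-R_{ik}R_{kj}+\frac{R_{ij}}{2t}\\
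&\qquad+(2\nabla_kR_{ij}-\nabla_iR_{jk}-\nabla_jR_{ik})v_k+R_{ikjl}v_kv_l,\\
H(v)&=2\operatorname{tr}Q(v)=\partial_tR+\frac Rt+2\langle\nabla R,v\rangle+2\Rc(v,v).
\end{align*}

\begin{thm}[Hamilton \cite{H2}, Brendle \cite{B}, Cao \cite{C1,C2}]\label{harnack}
Let $g(t)$, $t\in(0,T)$, be a complete Ricci flow whose curvature is bounded on compact time intervals. Under \textup{(1)}, $Q(v)\geq0$ for all $v$. Under \textup{(2)}, the $J$-invariant part of $Q(v)$ is nonnegative for all $v$.
\end{thm}

The first case is \cite[Theorem 1]{B}. In the second case, the identities $\partial_tR_{a\bar b}=\nabla_a\nabla_{\bar b}R$ and $\nabla_aR_{c\bar b}=\nabla_cR_{a\bar b}$ give, in the usual K\"ahler notation,
\[
Q(v)_{a\bar b}=\tfrac12\partial_tR_{a\bar b}+R_{a\bar c}R_{c\bar b}+\frac{R_{a\bar b}}{2t}+\nabla_vR_{a\bar b}+R_{a\bar bc\bar d}\,v^c\bar v^d,
\]
which is Cao's matrix in the time variable $2t$. The tensors $g$ and $\Rc$ are nonnegative, and are $J$-invariant under (2). So in both cases
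\begin{equation}\label{H}
H(v)\geq0\quad\text{and}\quad\langle\Rc,Q(v)\rangle\geq0\qquad\text{for all }v.
\end{equation}
This is all that we use. Taking $v=0$ shows that $tR(x,t)$ is nondecreasing in $t$. For \eqref{H} it does not matter whether the complex structure in (2) depends on $t$: that of $g(\varepsilon)$ satisfies (2) at all later times by \cite[Section 5]{S}, so one may start the flow at time $\varepsilon$ and let $\varepsilon\to0$.

We also need a standard case of Hamilton's strong maximum principle, whose proof we recall.

\begin{lem}[cf.\ Lemma 8.2 in \cite{H1}]\label{kernel}
If a Ricci flow on $M^n\times(0,T)$ satisfies \textup{(1)} or \textup{(2)}, then on some slab $M\times(a,T)$ the rank of $\Rc$ is constant and $\ker\Rc$ is parallel in each time-slice.
\end{lem}

\begin{proof}
Let $r$ be the largest rank of $\Rc$ on $M\times(0,T)$, attained at time $a$. We may assume $r\geq1$. By \eqref{signs}, the sum of the $n-r+1$ smallest eigenvalues of $\Rc$ is a nonnegative supersolution of the heat equation in the barrier sense (extend the eigenvectors by parallel transport). It is positive somewhere at time $a$, hence everywhere afterwards. Thus the rank is $r$ on $M\times(a,T)$. There, any local section $w$ of $\ker\Rc$ satisfies
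\[
0=\Box\big(\Rc(w,w)\big)=(\Box\Rc)(w,w)+2\Rc(\nabla_kw,\nabla_kw).
\]
Both terms are nonnegative, so $\nabla_kw\in\ker\Rc$.
\end{proof}

Finally, Theorem \ref{main} assumes a curvature bound only on each time-slice, while the proof in \cite{CZ2} works with a bound that is uniform on $[t_1,t_2]$. The next lemma shows that there is no difference. A reader who takes the bound to be uniform may skip it.

\begin{lem}\label{uniform}
Let $g(t)$ be a complete Ricci flow on a compact time interval $I$, satisfying \textup{(1)} or \textup{(2)}. If $K(t)=\sup_MR(\cdot,t)$ is finite for every $t$, then $K$ is bounded.
\end{lem}

\begin{proof}
We use B.-L.~Chen's estimate \cite[Theorem 3.1]{Ch}: a complete flow on $[a,b]$ with $|\Rm|\le r^{-2}$ at time $a$ and $(t-a)|\Rm|\leq\Lambda$, where $\Lambda\ge1$, satisfies $|\Rm|\leq e^{C(n)\Lambda}r^{-2}$.

Suppose that the closed set $B$ of times near which $K$ is unbounded is nonempty. As $K$ is lower semicontinuous, Baire's theorem gives a compact interval $I'$, a neighborhood in $I$ of some point of $B$, such that $K$ has a bound $C$ on $F=(B\cap I')\cup\partial I'$. On each component $(a,b)$ of $I'\setminus F$ we can apply \eqref{H} with time origin $a$, and get
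\[
(t-a)R(x,t)\leq(b-a)R(x,b)\leq C|I|.
\]
Since also $K(a)\leq C$, Chen's estimate and \eqref{signs} bound $K$ on $[a,b]$ in terms of $n$, $C$, and $|I|$ alone. So $K$ is bounded on $I'$, a contradiction.
\end{proof}

\section{An identity for the trace Harnack quantity}

The following identity is a form of the computations of Hamilton \cite{H2} and Chow--Hamilton \cite{CH}. It can be derived directly from \eqref{basic}.

\begin{thm}\label{identity}
Along a Ricci flow with $t>0$, let $V$ be a smooth time-dependent vector field such that
\begin{equation}\label{V}
\nabla R+2\Rc(V)=0.
\end{equation}
Set $h=H(V)$, $A=\Rc+\frac{g}{2t}$, and $E_{ki}=\nabla_kV_i-A_{ki}$. Then
\begin{equation}\label{evolution}
\Box h+\frac2t\,h=4\langle\Rc,Q(V)\rangle+4R_{ij}E_{ki}E_{kj}.
\end{equation}
\end{thm}

\begin{proof}
For any function $u$ we have $\Box\nabla u=\nabla\Box u$ and $\Box\partial_tu=\partial_t\Box u+2R_{ij}\nabla_i\nabla_ju$. Hence \eqref{basic} gives
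\[
\Box\nabla_kR=4R_{ij}\nabla_kR_{ij},\qquad \Box\partial_tR=4R_{ij}D_tR_{ij}+2R_{ij}\nabla_i\nabla_jR.
\]
Differentiating \eqref{V} gives
\begin{equation}\label{dV}
\nabla_k\nabla_iR+2\nabla_kR_{ij}V_j=-2R_{ij}\nabla_kV_j.
\end{equation}
Now apply $\Box$ to $h=\partial_tR+R/t+2\nabla_iR\,V_i+2R_{ij}V_iV_j$. The terms containing $\Box V$ cancel by \eqref{V}. By \eqref{dV}, those containing $\nabla V$ add up to
\[
-4(\nabla_k\nabla_iR+2\nabla_kR_{ij}V_j)\nabla_kV_i-4R_{ij}\nabla_kV_i\nabla_kV_j=4R_{ij}\nabla_kV_i\nabla_kV_j.
\]
Therefore
\begin{equation}\label{first}
\begin{split}
\Box h={}&4R_{ij}\Big(D_tR_{ij}+\tfrac12\nabla_i\nabla_jR+\frac{R_{ij}}{2t}+2\nabla_kR_{ij}V_k+R_{ikjl}V_kV_l\Big)\\
&-\frac R{t^2}+4R_{ij}\nabla_kV_i\nabla_kV_j.
\end{split}
\end{equation}
We complete the square in the last term, using \eqref{dV} and $2\nabla_iR_{ij}=\nabla_jR$:
\begin{align*}
4R_{ij}\nabla_kV_i\nabla_kV_j
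&=4R_{ij}E_{ki}E_{kj}+8A_{ki}R_{ij}\nabla_kV_j-4R_{ij}A_{ki}A_{kj}\\
&=4R_{ij}E_{ki}E_{kj}-4R_{ij}\big(\nabla_i\nabla_jR+2\nabla_iR_{jk}V_k+R_{ik}R_{kj}\big)\\
&\qquad-\frac2t\big(\Delta R+2|\Rc|^2+\langle\nabla R,V\rangle\big)-\frac R{t^2}.
\end{align*}
Substitute this into \eqref{first}. The two brackets multiplied by $4R_{ij}$ combine to give $4\langle\Rc,Q(V)\rangle$. Apart from $4R_{ij}E_{ki}E_{kj}$, what remains is $-\frac2t\big(\partial_tR+R/t+\langle\nabla R,V\rangle\big)$, which equals $-\frac2th$ by \eqref{V}.
\end{proof}

\section{The proof of the main theorem}

Denote the given breather by $g_0(t)$. By Lemma \ref{uniform} and \eqref{signs}, its curvature is bounded on compact time intervals. Translate time so that $t_1=\alpha t_2$, which makes $t_2$ positive, and rescale so that $t_2=1$. Then
\begin{equation}\label{breather}
g_0(\alpha)=\alpha\,\phi^*g_0(1).
\end{equation}
We splice copies of the breather, as in \cite{LZ,CZ2}, but towards $t=0$:
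\[
g(t)=\alpha^j(\phi^j)^*g_0(\alpha^{-j}t),\qquad t\in[\alpha^{j+1},\alpha^j],\quad j=0,1,2,\dots
\]
Adjacent pieces agree at their common time by \eqref{breather}. So do all their time derivatives, since the flow equation expresses these in terms of the metric. Thus $g(t)$ is a smooth Ricci flow on $(0,1]$, equal to $g_0(t)$ on $[\alpha,1]$, and it satisfies \eqref{H}.

\medskip
\emph{The fixed point.} Since $\Rc\geq0$, we have $g(1)\leq g(\alpha)=\alpha\phi^*g(1)$, that is,
\[
(\phi^{-1})^*g(1)\leq\alpha\,g(1).
\]
So $\phi^{-1}$ is a contraction of the complete metric space $(M,g(1))$, and has a fixed point $p$. Moreover $M$ is simply connected, because a high power of the diffeomorphism $\phi^{-1}$ carries any given loop into a coordinate ball around $p$.

As $\phi(p)=p$, the nondecreasing function $tR(p,t)$ takes the value $R(p,1)$ at every $t=\alpha^j$. It is therefore constant, which means that
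\begin{equation}\label{equality}
H(0)=t^{-1}\partial_t(tR)=0\quad\text{at }(p,t),\qquad 0<t<1.
\end{equation}

\medskip
\emph{The soliton equation.} Apply Lemma \ref{kernel} with $T=\alpha$. On the resulting slab $M\times(a,\alpha)$, the orthogonal projection $\pi$ onto $\ker\Rc$ is smooth, and parallel at each time. The restriction of $v\mapsto H(v)$ to $\ker\Rc$ is affine and nonnegative, so $\nabla R\perp\ker\Rc$. Hence
\[
V=-\tfrac12(\Rc+\pi)^{-1}\nabla R
\]
is a smooth solution of \eqref{V} with $\pi V=0$. By \eqref{V}, it minimizes the convex function $H$ at each point. In particular $h=H(V)$ satisfies $0\leq h\leq H(0)$.

By \eqref{H} and \eqref{evolution}, $t^2h$ is a nonnegative supersolution of the heat equation. By \eqref{equality}, it vanishes along $\{p\}\times(a,\alpha)$. The strong maximum principle, which requires no condition at infinity, gives $h\equiv0$ on the slab. Both nonnegative terms on the right of \eqref{evolution} must then vanish. For the second term this says that
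\[
\nabla_wV-\Rc(w)-\frac{w}{2t}\in\ker\Rc\qquad\text{for every tangent vector }w.
\]
Both $\nabla_wV$ and $\Rc(w)$ are annihilated by $\pi$, so applying $\operatorname{id}-\pi$ yields
\begin{equation}\label{almost}
\nabla_wV=\Rc(w)+\frac{w-\pi w}{2t}.
\end{equation}

Fix $t_0\in(a,\alpha)$. By de Rham's theorem, the complete simply connected manifold $(M,g(t_0))$ has a factor, possibly a point, whose tangent bundle is $\ker\Rc$. This factor inherits the curvature condition and has zero scalar curvature. By \eqref{signs} it is flat, hence a Euclidean space. Its position vector field $Y$ satisfies $\nabla_wY=\pi w$. By \eqref{almost}, the field $X=V+\frac1{2t_0}Y$ satisfies
\[
\nabla X=\Rc+\frac{g}{2t_0}\qquad\text{at time }t_0.
\]
The right side is symmetric and $M$ is simply connected, so $X=\nabla f$ for some function $f$. This is \eqref{soliton}.

\medskip
\emph{The canonical form.} Since $\nabla X$ is bounded, $X$ grows at most linearly and is complete. Let $\hat g(t)$, $t>0$, be the canonical form, so that $\hat g(t_0)=g(t_0)$. Two complete Ricci flows with bounded curvature that agree at one time agree at all later times \cite{ChZ2}. As $t_0<\alpha$, we obtain $\hat g(\alpha)=g(\alpha)=g_0(\alpha)$, and then $g_0(t)=\hat g(t)$ for all $t\geq\alpha$ at which $g_0$ is defined.

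If $g_0$ is also given before the time $\alpha$, the corresponding backward uniqueness theorem \cite{K} extends this equality to all positive times in its domain. That domain can contain $t=0$ only if $\hat g$ is flat, because $\sup_M|\Rm_{\hat g(t)}|$ is a constant multiple of $1/t$. In that case $g_0$ is the static Euclidean space, which is the Gaussian expander for any choice of time origin. Theorem \ref{main} is proved. \qed

\end{document}
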